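\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\syn}{\mathrm{syn}}

\begin{document}

\title{Embedding multidimensional grids into optimal hypercubes with dilation two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For graphs $G$ and $H$, let $B(G,H)$ be the least $d$ such that some one to one map $V(G)\rightarrow V(H)$ sends adjacent vertices to vertices at distance at most $d$. We consider this parameter when $G$ is the $k$-dimensional grid $[a_1\times a_2\times\cdots\times a_k]$ and $H$ is its optimal hypercube $Q_n$, where $n=\lceil\log_2|V(G)|\rceil$. We prove that
$$B([a_1\times a_2\times\cdots\times a_k],Q_n)\le 2$$
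whenever $n\ge 10^5k\log_2 n$. The bound $2$ is best possible, and it determines $B(G,Q_n)$ exactly. The hypothesis holds once the geometric mean of the $a_i$ is at least a fixed power of $k$, so it excludes only finitely many grids in each dimension. In this range the result improves the bound $3k$ of Miller, Pritikin and Sudborough. The proof builds an explicit map which is almost a bijection, and then removes its collisions using Hamming codes and the Lov\'asz Local Lemma.
\end{abstract}

\section{Introduction}

We write $|G|$ for the number of vertices of a graph $G$, and call it the \emph{size} of $G$. The path $P(t)$ has vertices $0,1,\ldots,t-1$, and $G\times H$ is the cartesian product. The vertex set of the hypercube $Q_n$ is the vector space $\F_2^n$, two vectors being adjacent when their sum is a unit vector. The \emph{weight} of a vector is its number of ones. Throughout, $\log$ means $\log_2$.

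\subsection{Background and main result}

The \emph{dilation} of a map $f:V(G)\rightarrow V(H)$, one to one or not, is the largest value of $dist_H(f(x),f(y))$ over the edges $xy$ of $G$. The least dilation of a one to one map is denoted by $B(G,H)$. It measures the delay incurred when a network $H$ simulates a network $G$.

Let $G=[a_1\times\cdots\times a_k]=P(a_1)\times\cdots\times P(a_k)$, with all $a_i\ge2$. We call the factors $P(a_i)$ the \emph{sides} of this grid. Its \emph{optimal hypercube} is $Q_n$ with $n=\lceil\log|G|\rceil$. It is known that
\begin{equation}\label{subgraph}
G\mbox{ is a subgraph of }Q_n\quad\Longleftrightarrow\quad \lceil\log a_1\rceil+\cdots+\lceil\log a_k\rceil=n;
\end{equation}
see \cite[Problem 3.20]{Lei}. So $2$ is the best general bound on $B(G,Q_n)$ that one can hope for.

Chan \cite{Ch} attained this bound for $k=2$, answering a question in \cite{LSt}. For $k=3$, Ho and Johnsson \cite{HJ} obtained dilation $2$ for more than $96\%$ of the grids with sides of size at most $512$, and further families appear in \cite{RSU}. For arbitrary $3$-dimensional grids, dilation $5$ was obtained in \cite{CCCM}. For general $k$, the published bounds known to us grow linearly with $k$. Chan \cite{Ch} proved $4k+1$, and the extended abstract \cite{BMPS} announces $2k-1$. The bound $k$ holds under restrictive arithmetic conditions on the $a_i$ \cite{BMS}. The work closest to ours is that of Miller, Pritikin and Sudborough \cite{MPS}, who proved that $B(G,Q_n)\le 3k$ if every $a_i\ge2^{22}$.

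We show that for large grids the lower bound given by (\ref{subgraph}) is the truth.

\begin{theorem}\label{main}
Let $G=[a_1\times\cdots\times a_k]$ with $k\ge2$, and let $n=\lceil\log|G|\rceil$. If $n\ge10^5k\log n$, then
$$B(G,Q_n)=\begin{cases}1&\mbox{if }\lceil\log a_1\rceil+\cdots+\lceil\log a_k\rceil=n,\\ 2&\mbox{otherwise.}\end{cases}$$
\end{theorem}

Every grid has $k\le n$, so the theorem covers all dimensions up to a factor $O(\log n)$ from the largest possible. It needs no lower bound on the individual sides, and no spare room in the hypercube.

\begin{corollary}\label{finite}
Let $C=3\cdot10^6$ and $k\ge2$. Every $k$-dimensional grid with at least $k^{Ck}$ vertices embeds into its optimal hypercube with dilation at most $2$. In particular this holds if every $a_i\ge k^C$, and for each $k$ it holds for all but finitely many $k$-dimensional grids.
\end{corollary}

To our knowledge the last assertion is new for every $k\ge3$. We have not tried to optimize the constants. Our hypothesis is neither weaker nor stronger than that of \cite{MPS}: it allows short sides, but it does not cover small grids, or sides of bounded size as $k\rightarrow\infty$. We do not settle whether dilation $2$ suffices for every grid.

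Several ingredients of the proof have earlier sources. Splitting sides into factors and regrouping the factors is the graph decomposition technique of \cite{HJ}. Our $2$-dimensional map is a shear, in the spirit of the grid reshaping maps of \cite{AR,Ch}. Error correcting codes are a familiar device for spreading load in hypercube embeddings \cite{Lei}. Routing through a random intermediate point is due to Valiant and Brebner \cite{VB}, and the Local Lemma has been used to choose among random paths in \cite{BFU}, for example.

\subsection{Some notation}

From now on $G$, $k$ and $n$ are as in Theorem \ref{main}. The hypothesis forces $n>4\cdot10^6$, and hence $\sqrt n\ge80\log n$. Let $D=2^g$ be the largest power of $2$ not exceeding $n/(40\log n)$. Since $D>n/(80\log n)$, we have
\begin{equation}\label{params}
D\ge1250k,\qquad D^2\ge n,\qquad 40Dg\le n.
\end{equation}
Put
$$\sigma=8g,\qquad q=D^9=2^\sigma D.$$

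Let $N=2^m$ with $m\ge1$. For an integer $u$, let $u_0,\ldots,u_{m-1}$ be the binary digits of $u\bmod N$, least significant first, and put $u_m=0$. The \emph{Gray code} $\gamma_N(u)\in Q_m$ has $j$'th coordinate $u_j+u_{j+1}\bmod 2$, for $0\le j<m$. When $N\ge q$, we call the $\sigma$ coordinates $m-\sigma-1,\ldots,m-2$ the \emph{window} of $\gamma_N$. Coordinate $1$ is not in the window, because $m-\sigma-1\ge g-1\ge2$.

\begin{lemma}\label{gray}
The Gray code has the following properties, where $N\ge q$ in {\rm(b)} and {\rm(c)}.

\noindent{\rm(a)} It is a bijection from the residues modulo $N$ to $Q_m$, and $\gamma_N(u)$ is adjacent to $\gamma_N(u+1)$ for every integer $u$.

\noindent{\rm(b)} The vector $\gamma_N(u)$ vanishes on the window if and only if $u$ is congruent modulo $N$ to an integer in $[-N/2^{\sigma+1},N/2^{\sigma+1})$.

\noindent{\rm(c)} For $0\le i\le3$, changing coordinate $1$ of $\gamma_N(4j+i)$ gives $\gamma_N(4j+3-i)$.
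\end{lemma}

\begin{proof}
Part (a) is standard. The vector vanishes on the window exactly when the top $\sigma+1$ binary digits of $u\bmod N$ are equal, which is (b). Complementing $u_0$ and $u_1$ changes coordinate $1$ and no other, which is (c).
\end{proof}

\section{A $2$-dimensional mapping}

We first pack translates of an arbitrary path into a hypercube, leaving very little empty. For an integer $b\ge2$, let $T$ be the least power of $2$ with $T\ge b$, and put
$$\lambda(b)=T\lfloor Tq/b\rfloor.$$
Define $\pi_b:P(b)\times P(\lambda(b))\rightarrow Q_{\log T}\times Q_{\log(Tq)}$ by
$$\pi_b(u,w)=\bigl(\gamma_T(w),\ \gamma_{Tq}(u+\lfloor bw/T\rfloor)\bigr).$$
The \emph{window} of $\pi_b$ is the window of its second component.

For example, take $b=3$, so that $T=4$. The offsets $\lfloor 3w/4\rfloor$ are $0,0,1,2,3,3,4,5,\ldots$. The copies $w=1$ and $w=5$ of $P(3)$ have the same first component, and they lie end to end in positions $0,1,2$ and $3,4,5$ of the second.

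\begin{lemma}\label{pack}
The map $\pi_b$ has the following properties.

\noindent{\rm(a)} It is one to one, and its image contains every point which does not vanish on the window.

\noindent{\rm(b)} An edge changing $u$ is mapped to an edge. The ends of an edge changing $w$ are mapped to points at distance at most $2$.

\noindent{\rm(c)} $\lambda(b)<4qb$, and $b\lambda(b)\ge(1-1/q)T^2q$.
\end{lemma}

\begin{proof}
Let $m=\lfloor Tq/b\rfloor$, so that $Tq-T<mb\le Tq$. Fix the residue $r=w\bmod T$ and write $w=r+jT$ with $0\le j<m$. Then
$$u+\lfloor bw/T\rfloor=\lfloor br/T\rfloor+(u+jb).$$
As $u$ and $j$ vary, this runs once through $mb$ consecutive integers, the first of which lies in $[0,T)$. These integers are distinct modulo $Tq$, and they include all integers in $[T,Tq-T)$. Since $q\ge2^{\sigma+1}$, part (a) follows from Lemma \ref{gray}(b).

Part (b) holds because $\lfloor bw/T\rfloor$ increases by $0$ or $1$ when $w$ increases by $1$. Part (c) follows from $T<2b$, $m<2q$ and $mb>T(q-1)$.
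\end{proof}

\section{The idea of the construction}

Each long side of $G$ is folded into a product of shorter paths. One of these is a \emph{fine path} of size $q$, along which almost all edges of the side run. Most of the others, the \emph{controls}, have sizes of our choosing. A last factor, the \emph{remainder}, has whatever size is left over. We pair the short sides and all but one of the remainders with controls, and apply the maps $\pi_b$ to the pairs. Only edges of controls are stretched, and such edges occur only near the ends of a fine path. So at most vertices no incident edge is stretched. Any one such vertex can be moved a step without raising the dilation above $2$.

The folding and packing waste a little room. The last remainder may therefore be slightly too long for the Gray code available to it. We wrap it around regardless, which creates collisions. The second turn is translated relative to the first, so that vertices with stretched edges fall on points which the other turn leaves empty. Only movable vertices collide.

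Each collision is then joined to an empty point by a path, and the vertices on the path are shifted one step along it. The difficulty is that the collisions and the empty points come in large clusters, which paths through movable vertices cannot enter. We break up the clusters by further translations. These are driven by $9D$ special coordinates of $Q_n$, through the parity check matrices of Hamming codes. A random walk which starts by changing those coordinates is then unlikely ever to meet a troublesome point, and the Local Lemma supplies all the paths at once.

\section{Tools for the construction}

We need a way of folding a path of arbitrary size, a way of introducing a translation gradually, and a way of removing collisions.

\subsection{Folding a path}

\begin{lemma}\label{fold}
Let $M$ be a positive even integer and let $(q-5)M\le a\le(q-4)M$. Then $P(q)\times P(M)$, with coordinates $(u,w)$, contains a path of size $a$ with the following properties.

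\noindent{\rm(a)} All its vertices have $2\le u\le q-3$.

\noindent{\rm(b)} It contains every vertex with $4\le u\le q-5$, and none of its edges at such a vertex changes $w$.
\end{lemma}

\begin{proof}
Choose $\beta_j\in\{q-4,q-3\}$, for $0\le j<M/2$, so that $2\sum_j(\beta_j-1)$ is the even member of $\{a,a+1\}$. This is possible because the sum can be any even number from $(q-5)M$ to $(q-4)M$. For $j=0,1,\ldots$ in turn, run from $(2,2j)$ to $(\beta_j,2j)$, and then from $(\beta_j,2j+1)$ back to $(2,2j+1)$. If $a$ is odd, delete the last vertex.
\end{proof}

\subsection{Gradual translations}

\begin{lemma}\label{ramp}
Let $S\in\F_2^n$ have weight less than the integer $T$. There are vectors $\mu(0),\ldots,\mu(2T-1)$, each vanishing wherever $S$ does, with the following properties.

\noindent{\rm(a)} $\mu(w+T)=\mu(w)+S$ for $0\le w<T$.

\noindent{\rm(b)} Consecutive vectors are at distance at most $1$, and $\mu(T-1)=\mu(T)$.
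\end{lemma}

\begin{proof}
For $0\le w<T$ let $\mu(w)$ consist of the first $w$ ones of $S$, or of all of them if there are fewer than $w$. Define the remaining vectors by (a). Then $\mu(T-1)=S=\mu(T)$, and (b) follows.
\end{proof}

\subsection{Removing collisions}\label{removal}

Suppose that $9D$ coordinates of $Q_n$ have been designated as \emph{steering} coordinates, and labeled by the pairs $(t,s)$ with $0\le t\le8$ and $s\in\F_2^g$. Let $e_{t,s}$ be the corresponding unit vectors. The other coordinates, and their unit vectors, are \emph{ordinary}. Define a linear map
$$\syn:\F_2^n\rightarrow(\F_2^g)^8=\F_2^\sigma$$
as follows. It sends each ordinary unit vector to $0$. It sends $e_{t,s}$ to the $8$-tuple with $s$ in place $\max(t,1)$ and $0$ elsewhere. A subset of $Q_n$ is \emph{thin} if it has the form $\{v:\syn(v)=\psi(v)\}$, where $\psi(v)$ depends only on the ordinary coordinates of $v$.

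We use two random walks $W_0,W_1,\ldots,W_{n+8}$, both with $W_0=0$. Choose $s_1,\ldots,s_8\in\F_2^g$ and $\delta\in\F_2^n$ uniformly and independently. The \emph{walk of type $0$} is
\begin{align*}
W_t&=e_{1,s_1}+e_{2,s_2}+\cdots+e_{t,s_t}&&(1\le t\le8),\\
W_{8+j}&=W_8+(\delta_1,\ldots,\delta_j,0,\ldots,0)&&(1\le j\le n).
\end{align*}
The \emph{walk of type $1$} is the same, except that $e_{0,s_1}$ replaces $e_{1,s_1}$. Consecutive points of either walk are equal or adjacent.

\begin{lemma}\label{walk}
Let $Z$ be a union of $K$ thin sets, and let $W$ be a walk of either type. For every $v\in Q_n$ and $1\le t\le n+8$,
$$\bP(v+W_t\in Z)\le KD^{-\min(t,8)}.$$
\end{lemma}

\begin{proof}
Condition on $\delta$. The ordinary coordinates of $v+W_t$ are then fixed, while $\syn(v+W_t)$ is uniform on a set of $D^{\min(t,8)}$ values. Each thin set allows at most one of these values.
\end{proof}

We also need the Local Lemma of Erd\H{o}s and Lov\'asz \cite{EL}. The following form is obtained from the general one \cite[Lemma 5.1.1]{AS} by giving each event $A$ the weight $2\bP(A)$.

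\begin{theorem}\label{lll}
Consider a finite family of events. Suppose that each event $A$ has probability at most $1/8$, and is mutually independent of all the other events except for a subfamily whose probabilities sum to at most $1/4$. Then with positive probability none of the events occurs.
\end{theorem}

Given a map $\Phi:V(G)\rightarrow Q_n$, call a vertex $x$ \emph{quiet} if $\Phi(x)+\Phi(y)$ is an ordinary unit vector for every neighbor $y$ of $x$. The next theorem uses nothing about $G$ except that $|G|\le2^n$.

\begin{theorem}\label{absorb}
Let $\Phi:V(G)\rightarrow Q_n$ have dilation at most $2$. Let $X$ be an independent set of quiet vertices, and let $Z\subseteq Q_n$ be a union of $K\le D/100$ thin sets. Assume the following.

\noindent{\rm(a)} $\Phi$ is one to one on $X$ and on $V(G)-X$, and $\Phi(X)\subseteq\Phi(V(G)-X)$.

\noindent{\rm(b)} $\Phi$ maps the vertices of $X$, and all their neighbors, into $Z$.

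\noindent{\rm(c)} Every point outside $Z$ is the image of a quiet vertex.

\noindent Then $B(G,Q_n)\le2$.
\end{theorem}

\begin{proof}
The image of $\Phi$ misses $2^n-|G|+|X|\ge|X|$ points. Assign distinct missed points $\eta(x)$ to the vertices $x\in X$, and call $\Phi(x)$ and $\eta(x)$ the \emph{terminals} of $x$. The $2|X|$ terminals are distinct, and they lie in $Z$ by (b) and (c).

\medskip\noindent\emph{Step 1: random routes.}
The \emph{color} of a point is the sum, modulo $2$, of its ordinary coordinates and its steering coordinates with labels $(0,s)$. From each terminal $z$ we start a walk $z+W^z_t$, where the type of $W^z$ is the color of $z$. Thus
\begin{equation}\label{color}
z+W^z_t\mbox{ has color $0$ for }1\le t\le8.
\end{equation}

The two walks belonging to one $x\in X$ are coupled so that they meet. Choose $s_1,\ldots,s_8$ for each of them, and a uniform point $m_x\in Q_n$, all independently. For each of the two terminals $z$, use $\delta=z+W^z_8+m_x$. This $\delta$ is uniform and independent of $s_1,\ldots,s_8$. Hence each walk has the distribution described above, and both end at $m_x$. The choices for different members of $X$ are independent.

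Let $R_x$ be the set of points $z+W^z_t$, where $z$ is a terminal of $x$ and $1\le t\le n+8$. Let $A_x$ be the event that $R_x$ meets $Z$. For distinct $x,y\in X$, let $A_{xy}$ be the event that some point of $R_x$ and some point of $R_y$ are equal or differ by an ordinary unit vector.

\medskip\noindent\emph{Step 2: avoiding these events.}
By Lemma \ref{walk} and $n\le D^2$,
$$\bP(A_x)\le2K\Bigl(\sum_{t=1}^8D^{-t}+nD^{-8}\Bigr)\le\frac{4K}{D}.$$

If $A_{xy}$ occurs, then
\begin{equation}\label{meet}
z+W^z_t+e+W^\zeta_{t'}=\zeta
\end{equation}
for some terminal $z$ of $x$, some terminal $\zeta$ of $y$, some $1\le t,t'\le n+8$, and some $e$ which is $0$ or an ordinary unit vector. If $t,t'\le8$, then $e=0$ by (\ref{color}).

Fix $z,t,t',e$ and a color $c$. Let $\widetilde W$ be a walk of type $c$ independent of $W^z$. If $\zeta$ is a terminal of color $c$ not belonging to $x$, then $(W^z,W^\zeta)$ has the same distribution as $(W^z,\widetilde W)$. The terminals are distinct points of $Z$. So the sum of the probabilities of (\ref{meet}) over all such $\zeta$ is at most
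$$\bP\bigl(z+W^z_t+e+\widetilde W_{t'}\in Z\bigr)\le KD^{-\min(\max(t,t'),8)}.$$
For this inequality, apply Lemma \ref{walk} to the walk with the larger index, conditioning on the other walk.

There are two choices of $z$ and two of $c$. There are $2r-1$ pairs $(t,t')$ with maximum $r$, and at most $(n+8)^3\le8D^6$ triples $(t,t',e)$ in all. Therefore
$$\sum_{y\ne x}\bP(A_{xy})\le4K\Bigl(\sum_{r=1}^8(2r-1)D^{-r}+8D^{-2}\Bigr)\le4K\Bigl(\frac1D+\frac{71}{D^2}\Bigr)\le\frac{8K}D.$$

The events involving a given $x$ thus have total probability at most $12K/D<1/8$. Each event involves at most two members of $X$, and is mutually independent of the events involving neither. By Theorem \ref{lll}, we can fix the walks so that no $A_x$ and no $A_{xy}$ occurs.

\medskip\noindent\emph{Step 3: shifting.}
For $x\in X$, the set $R_x\cup\{\Phi(x),\eta(x)\}$ induces a connected subgraph of $Q_n$. In this subgraph choose a shortest path
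$$\Phi(x)=v_0,v_1,\ldots,v_l=\eta(x).$$
It has no chord in $Q_n$. Its internal points lie in $R_x$, and so outside $Z$. By (a), (b) and (c), each internal point $v_j$ has exactly one preimage $x_j$, and $x_j$ is quiet. Put $x_0=x$, and define
$$F(x_j)=v_{j+1}\qquad(0\le j<l).$$
Do this for every $x\in X$. The sets $R_x$ are disjoint, so no vertex is treated twice. Call the vertices so treated \emph{moved}, and put $F=\Phi$ on all other vertices.

The moved vertices have distinct images under $F$, and none of these is the image of an unmoved vertex. The unmoved vertices lie in $V(G)-X$, where $\Phi$ is one to one. Hence $F$ is one to one.

Finally consider an edge $yy'$ of $G$. If neither end is moved, its ends remain at distance at most $2$. If exactly one end is moved, that end is quiet. So the distance was $1$ and is now at most $2$.

Suppose both ends are moved. A neighbor of a vertex of $X$ is not in $X$ and is mapped into $Z$, so it is never moved. Hence $y,y'\notin X$, and $\Phi(y),\Phi(y')$ are internal points of the chosen paths. They differ by an ordinary unit vector, so by Step 2 they lie on the same path. As this path has no chord, they are consecutive on it. Then $F(y)$ and $F(y')$ are consecutive as well.
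\end{proof}

\section{The general construction}

In this section we place $G$ inside a slightly larger grid $\Gamma$ with many more factors, and then map $\Gamma$ into $Q_n$.

\subsection{Splitting the long sides}

Call the side $P(a_i)$ \emph{long} if $a_i\ge q^5$, and \emph{short} otherwise. Number the sides so that the long ones are $P(a_1),\ldots,P(a_h)$. We use the fact that any product of paths has a Hamiltonian path.

\begin{center}\textbf{Construction of the grid $\Gamma$}\end{center}

\noindent\textbf{1.} [\textbf{Controls}] For each short side $P(a_i)$, take a path of size $\lambda(a_i)$, called its \emph{packing control}. Also take $9D$ paths of size $2D^2$, called \emph{steering controls}, one for each label $(t,s)$ of Section \ref{removal}. Assign these controls one at a time to long sides, keeping the product of the sizes assigned to $P(a_i)$ at most $a_i/q^5$.

\smallskip\noindent\textbf{2.} [\textbf{Remainders}] For $i=1,\ldots,h$ in turn, do the following. If $i>1$, assign to $P(a_i)$ one more packing control, of size $\lambda(b_{i-1})$. Let $c_i$ be the product of the sizes now assigned to $P(a_i)$. Choose a power of two $p_i\ge2$ such that
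$$\alpha_i=\frac{a_i}{(q-4)p_ic_i}\in[q,2q),$$
and put $b_i=\lceil\alpha_i\rceil$. Assign to $P(a_i)$ a \emph{spare control} $P(p_i)$ and a \emph{remainder} $P(b_i)$.

\smallskip\noindent\textbf{3.} [\textbf{Folding}] Let $M_i=p_ic_ib_i$. Use Lemma \ref{fold} to regard $P(a_i)$ as a subgraph of $P(q)\times P(M_i)$, and call this $P(q)$ a \emph{fine path}. Regard $P(M_i)$ as a Hamiltonian path in the product of the controls and the remainder assigned to $P(a_i)$.

\smallskip\noindent\textbf{4.} Let $\Gamma$ be the product of all the short sides, fine paths, controls and remainders. Then $G$ is a subgraph of $\Gamma$.

\medskip

Call a vertex of $\Gamma$ \emph{interior} if all its fine coordinates lie in $[4,q-5]$.

\begin{lemma}\label{split}
The construction can be carried out, and $h\ge1$. Moreover, the following hold.

\noindent{\rm(a)} All fine coordinates of vertices of $G$ lie in $[2,q-3]$.

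\noindent{\rm(b)} Every interior vertex belongs to $G$. Each edge of $G$ at an interior vertex runs along a fine path or a short side.

\noindent{\rm(c)} $|G|\ge(1-5/q)^k|\Gamma|$.
\end{lemma}

\begin{proof}
By Lemma \ref{pack}(c), every control in step 1 has size at most $q^7$. Suppose one of them cannot be assigned. Then every side, long or short, has size less than $q^{12}$ times the product of the sizes assigned to it so far. Hence $|G|<q^{12k}q^{7k}(2D^2)^{9D}$. By (\ref{params}),
$$\log|G|<171kg+9D(2g+1)\le28Dg\le0.7n,$$
contradicting $\log|G|>n-1$. So step 1 succeeds, and in particular there is a long side.

In step 2 we have $b_{i-1}\le2q$ by induction when $i>1$, so that $\lambda(b_{i-1})<8q^2$. Thus $c_i\le8a_i/q^3$ for every $i$, and $a_i/((q-4)c_i)\ge q^2/8\ge2q$. This shows that $p_i$ exists, and then $q\le b_i\le2q$.

In step 3 the number $M_i$ is even, and $(q-4)M_i=a_ib_i/\alpha_i\ge a_i$. Also
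$$(q-5)M_i=a_i\cdot\frac{b_i}{\alpha_i}\cdot\frac{q-5}{q-4}\le a_i\Bigl(1+\frac1q\Bigr)\Bigl(1-\frac1q\Bigr)\le a_i.$$
So Lemma \ref{fold} applies, and it gives (a) and (b). The last inequality gives (c).
\end{proof}

\subsection{A map which is almost a bijection}

Each short side, and each remainder other than $P(b_h)$, has its own packing control. This gives $k-1$ \emph{packed pairs} of the form $P(b)\times P(\lambda(b))$. We put $L=b_h$ and call $P(L)$ the \emph{overflow path}. For $x\in V(\Gamma)$, we write $x_*$ for its coordinate in the overflow path, and $x_j$ for its coordinate in the steering control with label $j=(t,s)$.

We encode the factors of $\Gamma$, other than the overflow path, in disjoint blocks of bits as follows.

\begin{center}
\begin{tabular}{l|l}
factor&block\\ \hline
fine path, coordinate $u$&$\gamma_q(u)$\\
packed pair, coordinates $(u,w)$&$\pi_b(u,w)$\\
spare control $P(p_i)$, coordinate $w$&$\gamma_{p_i}(w)$\\
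steering control $j$&$\bigl(\gamma_{D^2}(x_j),\lfloor x_j/D^2\rfloor\bigr)$
\end{tabular}
\end{center}

All of these encodings except the $\pi_b$ are bijections. Let $n'$ be the total number of bits used, and put $N=2^{n-n'}$.

\begin{lemma}\label{overflow}
$L\le N+N/2^{\sigma+1}$ and $N\ge q$.
\end{lemma}

\begin{proof}
By Lemmas \ref{pack}(c) and \ref{split}(c),
$$2^n\ge|G|\ge(1-5/q)^k(1-1/q)^k\,2^{n'}L\ge(1-6k/q)\,2^{n'}L.$$
So $L\le(1+12k/q)N$. Since $q=2^\sigma D$ and $D\ge24k$, the first claim follows. It gives $N>L/2\ge q/2$. Both $N$ and $q$ are integer powers of $2$, so $N\ge q$.
\end{proof}

\begin{center}\textbf{Construction of the map $\Phi:G\rightarrow Q_n$}\end{center}

\noindent\textbf{1.} [\textbf{Concatenation}] Let $\Phi_0(x)\in Q_n$ consist of the blocks above, followed by the \emph{overflow block} $\gamma_N(x_*)$. The bit $\lfloor x_j/D^2\rfloor$ is designated as the steering coordinate with label $j$. The fine blocks, the blocks of the packed pairs and the overflow block each have one window. This gives $K=h+k\le2k$ windows, all consisting of ordinary coordinates.

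\smallskip\noindent\textbf{2.} [\textbf{Steering translations}] For each label $j$, let $S_j\in\F_2^n$ have a copy of $\syn(e_j)$ in each of the $K$ windows, and zeros elsewhere. Its weight is at most $Kg<D^2$. Let $\mu_j$ be given by Lemma \ref{ramp}, with $S=S_j$ and $T=D^2$.

\smallskip\noindent\textbf{3.} [\textbf{Overflow translation}] Let $S_*\in\F_2^n$ have a one in coordinate $1$ of each fine block, and zeros elsewhere. Its weight is $h<N$. Let $\mu_*$ be given by Lemma \ref{ramp}, with $S=S_*$ and $T=N$. It is defined on the whole overflow path, since $L\le2N$.

\smallskip\noindent\textbf{4.} For $x\in V(G)$ put
$$\Phi(x)=\Phi_0(x)+\mu_*(x_*)+\sum_j\mu_j(x_j).$$

\begin{lemma}\label{stretch}
The map $\Phi$ has dilation at most $2$, and every interior vertex is quiet.
\end{lemma}

\begin{proof}
An edge of $G$ changes one coordinate of $\Gamma$ by $1$. Suppose it runs along a fine path, a short side, a spare control, or a remainder other than the overflow path. Then $\Phi$ changes in exactly one coordinate, which is ordinary. With Lemma \ref{split}(b), this proves the second claim.

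Along a packing control, $\Phi$ changes in at most two coordinates by Lemma \ref{pack}(b). Along the overflow path, $\gamma_N$ changes in one coordinate and $\mu_*$ in at most one.

Along steering control $j$, the code $\gamma_{D^2}$ changes in one coordinate. The steering coordinate changes only between $x_j=D^2-1$ and $x_j=D^2$, and there $\mu_j$ does not change. Elsewhere $\mu_j$ changes in at most one coordinate.
\end{proof}

\section{The dilation bound}

It remains to check the hypotheses of Theorem \ref{absorb}. We begin by undoing the steering translations.

Let $v\in Q_n$. The block of $v$ belonging to steering control $j$ encodes a unique integer $w_j(v)\in[0,2D^2)$. Put
$$\widehat v=v+\sum_j\mu_j(w_j(v)).$$
None of the translations affects the blocks of the steering controls. So either of the two equations below forces $x_j=w_j(v)$ for all $j$, and therefore
\begin{equation}\label{decode}
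\Phi(x)=v\quad\Longleftrightarrow\quad\Phi_0(x)+\mu_*(x_*)=\widehat v.
\end{equation}

Let $Z$ be the set of $v$ such that $\widehat v$ vanishes on at least one of the $K$ windows. Since $\mu_*$ vanishes on every window, (\ref{decode}) shows that
\begin{equation}\label{inZ}
\Phi(x)\in Z\quad\Longleftrightarrow\quad\Phi_0(x)\mbox{ vanishes on some window.}
\end{equation}

\begin{lemma}\label{badset}
{\rm(a)} The set $Z$ is a union of $K$ thin sets.

\noindent{\rm(b)} If $L\ge N$, then every point outside $Z$ is the image of an interior vertex.
\end{lemma}

\begin{proof}
For (a), write $w_j(v)=r_j+\rho_jD^2$ with $0\le r_j<D^2$. Here $\rho_j$ is steering coordinate $j$ of $v$, and $r_j$ depends only on ordinary coordinates. By Lemma \ref{ramp}(a),
$$\widehat v=\Bigl(v+\sum_j\mu_j(r_j)\Bigr)+\sum_j\rho_jS_j.$$
Restrict this equation to one window. The term in parentheses then depends only on the ordinary coordinates of $v$, and the last sum becomes $\syn(v)$. So the set of $v$ for which $\widehat v$ vanishes on this window is thin.

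For (b), let $v\notin Z$. Choose $x_*\in[0,N)$ so that $\gamma_N(x_*)$ is the overflow block of $\widehat v$. This is a vertex of the overflow path, because $L\ge N$. The vector $\widehat v+\mu_*(x_*)$ has the same overflow block, and it vanishes on no window. By Lemma \ref{pack}(a), we can therefore complete $x_*$ to a vertex $x$ of $\Gamma$ with $\Phi_0(x)=\widehat v+\mu_*(x_*)$.

By Lemma \ref{gray}(b), the fine coordinates of $x$ lie in $[D/2,q-D/2)$. So $x$ is interior, and it belongs to $G$ by Lemma \ref{split}(b). Finally $\Phi(x)=v$ by (\ref{decode}).
\end{proof}

Call a vertex $x$ of $G$ \emph{lower} if $x_*<N$, and \emph{upper} otherwise.

\begin{lemma}\label{collide}
Let $x$ and $y$ be distinct vertices of $G$ with $\Phi(x)=\Phi(y)$. Then $|x_*-y_*|=N$, so that one is lower and the other is upper. Moreover, both are interior.
\end{lemma}

\begin{proof}
By (\ref{decode}), $\Phi_0(x)+\mu_*(x_*)=\Phi_0(y)+\mu_*(y_*)$. The vectors $\mu_*(\cdot)$ vanish outside the fine blocks. Hence $x_*\equiv y_*\pmod N$, and $x$ and $y$ agree in all factors other than the fine paths and the overflow path. If $x_*=y_*$, the fine coordinates agree as well, and $x=y$. Since $L\le2N$, we conclude that $|x_*-y_*|=N$.

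It follows that $\mu_*(x_*)+\mu_*(y_*)=S_*$. By Lemma \ref{gray}(c), in each fine path the coordinates of $x$ and $y$ are $4j+i$ and $4j+3-i$, for some $j$ and some $0\le i\le3$. If $j=0$, one of them is at most $1$. If $j=q/4-1$, one of them is at least $q-2$. Lemma \ref{split}(a) excludes both cases, so both coordinates lie in $[4,q-5]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{subgraph}), it suffices to show that $B(G,Q_n)\le2$. If $L\le N$, there are no upper vertices. Then $\Phi$ is one to one by Lemma \ref{collide}, and we are done by Lemma \ref{stretch}. So assume that $L>N$.

By Lemma \ref{collide}, a point of $Q_n$ with more than one preimage has exactly two, one lower and one upper. For each such point, put the lower preimage into $X$ if the point has even weight, and the upper preimage if it has odd weight. Then hypothesis (a) of Theorem \ref{absorb} holds. The vertices of $X$ are interior, and hence quiet.

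Let $x\in X$, and let $y$ be a neighbor of $x$. By Lemma \ref{split}(b) we have $y_*=x_*$, so $x$ and $y$ are both lower or both upper. Since $x$ is quiet, the weights of $\Phi(x)$ and $\Phi(y)$ have opposite parity. Hence $y\notin X$, and $X$ is independent.

Since $x$ takes part in a collision, the residue of $x_*=y_*$ modulo $N$ lies in $[0,L-N)$. By Lemmas \ref{overflow} and \ref{gray}(b), both $\Phi_0(x)$ and $\Phi_0(y)$ vanish on the window of the overflow block. So hypothesis (b) follows from (\ref{inZ}).

Hypothesis (c) follows from Lemmas \ref{badset}(b) and \ref{stretch}. Lastly, $Z$ is a union of $K\le2k\le D/100$ thin sets. Theorem \ref{absorb} now gives $B(G,Q_n)\le2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
For a grid with at least $k^{Ck}$ vertices we have $n\ge n_0=Ck\log k$. Also $\log n_0\le22+2\log k\le24\log k$. Since $t/\log t$ is increasing for $t\ge3$, we get $n/\log n\ge Ck/24\ge10^5k$. So Theorem \ref{main} applies.
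\end{proof}

\section{Concluding remarks}

\noindent 1. Our embedding stretches very few edges. A vertex on a stretched edge is not interior, or is moved, or has a moved neighbor. Vertices which are not interior are mapped by $\Phi$ into $Z$, so there are at most $2|Z|$ of them. At most $(2n+17)|Z|$ vertices are moved, and each has at most $2k$ neighbors. Now $|Z|\le K2^n/D^8\le4k|G|/D^8$. By (\ref{params}), at most $|G|/n^2$ vertices lie on a stretched edge.

\medskip

\noindent 2. It remains open whether every grid embeds into its optimal hypercube with dilation at most $2$. Corollary \ref{finite} reduces this question to finitely many grids in each dimension, though to far too many for a computer search.

\medskip

\noindent 3. A natural next step is to replace the hypothesis of Theorem \ref{main} by $k\le cn$ for a constant $c>0$. This would cover all grids whose sides exceed an absolute constant. Our argument moves single vertices, and it needs most vertices to be interior in all directions at once. For this reason the fine paths must grow with $k$. With sides of bounded size, it seems that one would have to move whole subgrids instead.

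\end{document}
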